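\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{remark}{Remark}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\Pe}{\mathbb{P}^{[e]}}
\newcommand{\Pt}{\mathbb{P}^{[\mathcal{T}]}}
\newcommand{\rise}[2]{#1^{\overline{#2}}}
\DeclareMathOperator*{\Res}{Res}

\title{On bucket increasing trees: a short proof that growth rules and weights agree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kuba and Panholzer that bucket recursive trees, $(b,d)$-ary increasing trees and $(b,\alpha)$-plane oriented recursive trees are weighted families of bucket increasing trees. Sorting the factors in the probability of a tree by bucket yields the weights, the equality of the two random models and the total weights together, for all three families and without a differential equation. As an application we derive the exact and the limiting distribution of the initial bucket size by exchanging two labels.
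\end{abstract}

\maketitle

\section{Introduction}
\emph{Bucket increasing trees} are rooted trees whose nodes hold up to $b$ labels, with labels increasing away from the root. For $b=1$ they are the increasing trees of Bergeron, Flajolet and Salvy~\cite{BFS}. A random tree of this kind can be grown label by label following a \emph{stochastic growth rule}. It can also be drawn in one step, with probability proportional to a product of \emph{node weights}.

\smallskip

The growth rule for \emph{bucket recursive trees} is due to Mahmoud and Smythe~\cite{MS}, and Kuba and Panholzer~\cite{KP10} found weights that reproduce it. In~\cite{KP} the latter authors added two further families and proved that the two descriptions agree in all three cases, with explicit total weights \cite[Theorem~1]{KP}. Their proof has two parts, each carried out family by family. First, the attraction probabilities are recovered by summing quotients of weights over the extensions of a tree. Second, the total weights are obtained from a nonlinear differential equation of order $b$, which comes from the root decomposition and whose solution is stated and then checked. The same tools are used in~\cite{KP22}, where a converse is also proved.

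\smallskip

The aim of this note is to replace both parts by one observation. A labelled tree has only one history, and in this history every bucket runs through the same sequence of states, whatever happens elsewhere. The probability of the tree is therefore a product over its buckets, divided by a number that depends only on its size. The product is the weight of the tree. Since probabilities sum to one, the divisor is the total weight. No root decomposition, differential equation or quotient of weights is needed, and the three families are covered by one argument.

\smallskip

For $b=1$ this rearrangement is known. The closest source is Holmgren and Janson \cite[Section~6]{HJ}, who use it to identify linear preferential attachment trees as weighted increasing trees; compare also the shape exchangeability of Crane and Xu~\cite{CX}. Describing the three families by two parameters goes back to Panholzer and Prodinger~\cite{PP}. Our contribution is to carry the rearrangement over to buckets, where it proves all of \cite[Theorem~1]{KP}. This is done in Section~\ref{sec:main}, using only the definitions and the binomial series. Section~\ref{sec:K} is a separate application, which gives a short proof of the results on the initial bucket size in \cite[Theorem~3]{KP}.

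\subsection{Notation}
The integer $b\ge1$ is fixed. We write $\rise{x}{k}=x(x+1)\cdots(x+k-1)$ and $H_{x+b}-H_x=\sum_{j=1}^b 1/(x+j)$. Empty products equal one. References to statements of~\cite{KP} are to its arXiv version.

\section{Description of the tree families}
A \emph{bucket increasing tree} of size $n$ is a rooted tree whose nodes are the blocks of a partition of $\{1,\dots,n\}$, subject to the following conditions. A node $v$ holds $c(v)\le b$ labels, all smaller than those of its children. Only \emph{saturated} nodes, those with $c(v)=b$, may have children. We write $\deg^+(v)$ for the number of children of $v$. Unless we say otherwise trees are \emph{ordered}, that is, the children of each node are arranged from left to right. The set of these trees of size $n$ is $\mathcal{T}_n$.

\subsection{Tree evolution processes}
Let
\[
(a,s)=\begin{cases}
(1,0), & \text{bucket recursive trees},\\
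(d-1,1), & (b,d)\text{-ary increasing trees, } d\in\{2,3,\dots\},\\
(\alpha+1,-1), & (b,\alpha)\text{-plane oriented recursive trees, } \alpha>0,
\end{cases}
\]
and put $r_n=an+s$ and $\kappa=s/a$. Then $\kappa>-1$, and $r_n>0$ for $n\ge1$. The three growth rules of \cite[Definitions~1--3]{KP} take the following form.

\begin{defi}[Tree evolution process]
At time $1$ the tree is the single node $\{1\}$. At time $n$ one node $v$ attracts the label $n+1$, and it is chosen with probability
\begin{equation}\label{eq:p}
p(v)=\frac{r_{c(v)}-s\deg^+(v)}{r_n}.
\end{equation}
If $v$ is unsaturated, the label joins $v$. Otherwise $\{n+1\}$ becomes a new child of $v$, in a position chosen uniformly among the $\deg^+(v)+1$ available ones. The law of the tree at time $n$ is denoted by $\Pe$.
\end{defi}

The numbers~\eqref{eq:p} sum to one: a tree has one more node than it has edges, so the numerators add up to $an+s$. They are positive if $s\le0$. If $s=1$, the numerator of a saturated node decreases from the integer $r_b$ in unit steps, and the node is no longer chosen once it reaches zero. So the process is well defined. Since $p(v)$ ignores the order of children, forgetting this order gives the process on unordered trees.

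\subsection{Combinatorial description}
Take non-negative \emph{bucket weights} $\psi_1,\dots,\psi_{b-1}$ and \emph{degree-weights} $\varphi_0,\varphi_1,\dots$. The weight of a tree $\tau$ and the total weight of size $n$ are
\[
w(\tau)=\prod_{v\colon c(v)<b}\psi_{c(v)}\prod_{v\colon c(v)=b}\varphi_{\deg^+(v)},
\qquad T_n=\sum_{\tau\in\mathcal{T}_n}w(\tau).
\]
We set $\varphi(t)=\sum_{k\ge0}\varphi_kt^k$ and $T(z)=\sum_{n\ge1}T_nz^n/n!$.

\begin{defi}[Random tree model]
If $T_n>0$, a tree $\tau\in\mathcal{T}_n$ has probability $\Pt\{\tau\}=w(\tau)/T_n$. The probability of an unordered tree is the sum over its $\prod_v\deg^+(v)!$ orderings.
\end{defi}

Write $\tau\xrightarrow{v}\tau'$ if $\tau'$ can arise from $\tau$ when $v$ attracts the next label, and $\tau\to\tau'$ if this holds for some $v$. For $w(\tau)>0$, the \emph{attraction probability} of $v$ in the random tree model is, as in~\cite{KP},
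\[
p_\tau(v)=\sum_{\tau'\colon\tau\xrightarrow{v}\tau'}w(\tau')\Bigm/\sum_{\tau'\colon\tau\to\tau'}w(\tau').
\]

\section{Combinatorial models of the growth rules}\label{sec:main}
We now state and prove the theorem of Kuba and Panholzer.\footnote{We correct three misprints of the arXiv version. The exponent of $d-1$ in $\varphi(t)$ is $b-1$; one has $T_n=n![z^n]T(z)$; and in the definition of $\Pe$ on ordered trees a new child has $\deg^+(v)+1$ possible positions.}

\begin{theorem}[{\cite[Theorem~1]{KP}}]\label{thm:main}
Let $R_n=r_1r_2\cdots r_{n-1}$, and choose the weights
\begin{equation}\label{eq:weights}
\psi_k=R_k\quad(1\le k\le b-1),\qquad
\varphi_k=R_b\prod_{i=0}^{k-1}\frac{r_b-is}{i+1}\quad(k\ge0).
\end{equation}
Then $T_n=R_n$ for all $n\ge1$, and $\Pe=\Pt$ for ordered and for unordered trees. Moreover, $p_\tau(v)=p(v)$ for every node $v$ of every tree $\tau$ of positive weight. Explicitly, $\psi_k=T_k$ and the following formulas hold.
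\begin{enumerate}
\item Bucket recursive trees:
\begin{gather*}
T_n=(n-1)!,\qquad T(z)=\log\frac1{1-z},\\
\varphi_k=T_b\,\frac{b^k}{k!},\qquad \varphi(t)=T_b\,e^{bt}.
\end{gather*}
\item $(b,d)$-ary increasing trees:
\begin{gather*}
T_n=(n-1)!\,(d-1)^{n-1}\binom{n-1+\frac1{d-1}}{n-1},\qquad
T(z)=\bigl(1-(d-1)z\bigr)^{-\frac1{d-1}}-1,\\
\varphi_k=T_b\binom{b(d-1)+1}{k},\qquad \varphi(t)=T_b\,(1+t)^{b(d-1)+1}.
\end{gather*}
\item $(b,\alpha)$-plane oriented recursive trees:
\begin{gather*}
T_n=(n-1)!\,(\alpha+1)^{n-1}\binom{n-1-\frac1{\alpha+1}}{n-1},\qquad
T(z)=1-\bigl(1-(\alpha+1)z\bigr)^{\frac1{\alpha+1}},\\
\varphi_k=T_b\binom{(\alpha+1)b-2+k}{k},\qquad \varphi(t)=\frac{T_b}{(1-t)^{(\alpha+1)b-1}}.
\end{gather*}
\end{enumerate}
\end{theorem}

\begin{proof}
A tree $\tau\in\mathcal{T}_n$ is produced by exactly one sequence of insertions, found by deleting the labels $n,n-1,\dots,2$ in turn. Thus $\Pe\{\tau\}$ is the product of the probabilities of these insertions. (If one of them is zero, the product vanishes and the later factors are immaterial.)

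The denominators in~\eqref{eq:p} multiply to $R_n$. Assign the rest of each factor to the node that attracts the label. This rest is $r_c$ if the node holds $c<b$ labels at that moment, and $(r_b-is)/(i+1)$ if it is saturated and has $i$ children. Every node starts with one label and no child, so the factors assigned to it form an initial segment of the sequence
\[
r_1,\ r_2,\ \dots,\ r_{b-1},\quad \frac{r_b}{1},\ \frac{r_b-s}{2},\ \frac{r_b-2s}{3},\ \dots
\]
A node ending with $k<b$ labels receives the first $k-1$ terms, whose product is $\psi_k$. A saturated node ending with $k$ children receives the first $b-1+k$ terms, whose product is $\varphi_k$. Hence
\begin{equation}\label{eq:key}
\Pe\{\tau\}=\frac{w(\tau)}{R_n}.
\end{equation}
Summing over $\mathcal{T}_n$ gives $T_n=R_n$. So $\Pe=\Pt$ for ordered trees, and, forgetting the order, for unordered trees. By~\eqref{eq:key} for size $n+1$, the quotient $p_\tau(v)$ is the probability that $v$ attracts $n+1$ in the process, given that the tree at time $n$ is $\tau$. This is $p(v)$.

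It remains to rewrite the products. We have $R_n=(n-1)!\,a^{n-1}\binom{n-1+\kappa}{n-1}$. For $s=0,1,-1$ the product over $i$ in~\eqref{eq:weights} equals $b^k/k!$, $\binom{r_b}{k}$ and $\binom{r_b+k-1}{k}$, respectively, and each of these is non-negative. The exponential and binomial series give the stated $\varphi(t)$, and also $T'(z)=(1-az)^{-1-\kappa}$, whose integral from $0$ is the stated $T(z)$.
\end{proof}

\begin{remark}
The weights need not be known in advance, since the proof produces them as partial products of one sequence. It also explains why $T_n$ does not depend on $b$: the denominators in~\eqref{eq:p} do not. The integrality of $d$ is used only through that of $r_b$, so the rational values $d>1$ with integer $b(d-1)$ admitted in~\cite{KP22} are covered as well.
\end{remark}

\section{Application to the initial bucket size}\label{sec:K}
Let $K_n$ be the number of labels, at time $n$, in the node containing $n$. In~\cite{KP} its law is obtained from a Cauchy--Euler equation of order $b$ and a linear system solved in~\cite{KP10}. We use instead that, by~\eqref{eq:key}, all increasing labellings of a given shape are equally likely. The exchange of consecutive labels below is the standard involution on linear extensions of a poset; see Stanley~\cite{St}.

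\subsection{A recurrence}
Put $q_{n,m}=\P\{K_n=m\}$. Let $m^-=m-1$ for $2\le m\le b$, and $1^-=b$.

\begin{lemma}
For $n\ge1$ and $1\le m\le b$,
\begin{equation}\label{eq:rec}
(n+\kappa)\,q_{n+1,m}=(n-m)\,q_{n,m}+(m^-+\kappa)\,q_{n,m^-}.
\end{equation}
\end{lemma}

\begin{proof}
Let $E$ be the event that $n+1$ is attracted by the node containing $n$. This node is a leaf at time $n$, so $\P\{E,\,K_n=m\}=\frac{m+\kappa}{n+\kappa}\,q_{n,m}$. On $E$ we have $K_{n+1}=m$ exactly when $K_n=m^-$, which accounts for the last term of~\eqref{eq:rec}.

The complement $E^c$ consists of the trees of size $n+1$ in which $n$ and $n+1$ lie in two different leaves. Exchanging these two labels is an involution of $E^c$ that preserves $w$ and exchanges $K_n$ with $K_{n+1}$. By~\eqref{eq:key},
\[
\P\{E^c,\,K_{n+1}=m\}=\P\{E^c,\,K_n=m\}=\frac{n-m}{n+\kappa}\,q_{n,m}.\qedhere
\]
\end{proof}

\subsection{Exact and limiting distribution}
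Let $C=\rise{(1+\kappa)}{b}$, and define the polynomials
\[
\chi(\lambda)=\rise{\lambda}{b}-C,\qquad
g_n(\lambda)=\frac{\rise{\lambda}{n-1}}{\rise{(1+\kappa)}{n-1}},\qquad
F_{n,m}(\lambda)=g_n(\lambda)\,\rise{(1+\kappa)}{m-1}\,\rise{(\lambda+m)}{b-m}.
\]

\begin{theorem}[{compare \cite[Theorem~3]{KP}}]
For $n\ge1$ and $1\le m\le b$,
\begin{equation}\label{eq:res}
\P\{K_n=m\}=\sum_i\Res_{\lambda=\lambda_i}\frac{F_{n,m}(\lambda)}{\chi(\lambda)},
\end{equation}
where $\lambda_i$ runs over the distinct roots of $\chi$. If all roots are simple, this reads
\begin{equation}\label{eq:simple}
\P\{K_n=m\}=\sum_{i=1}^b
\frac{\binom{\lambda_i+n-2}{n-1}\binom{\lambda_i+b-1}{b-m}\binom{m-1+\kappa}{m-1}}
{\binom{n-1+\kappa}{n-1}\binom{b}{m-1}(b-m+1)\binom{b+\kappa}{b}(H_{\lambda_i+b-1}-H_{\lambda_i-1})}.
\end{equation}
In all cases
\begin{equation}\label{eq:lim}
\lim_{n\to\infty}\P\{K_n=m\}=\frac1{(m+\kappa)(H_{b+\kappa}-H_\kappa)}.
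\end{equation}
\end{theorem}

\begin{proof}
The sum of residues is the coefficient of $1/\lambda$ in the expansion at infinity. As $F_{1,m}$ has degree $b-m$ and $F_{1,1}$ is monic, for $n=1$ this coefficient is $1$ if $m=1$ and $0$ otherwise. So~\eqref{eq:res} holds for $n=1$. Next,
\[
(n+\kappa)F_{n+1,m}-(n-m)F_{n,m}=(\lambda+m-1)F_{n,m}=
\begin{cases}
(m-1+\kappa)F_{n,m-1}, & m\ge2,\\
(b+\kappa)F_{n,b}+g_n\chi, & m=1.
\end{cases}
\]
The term $g_n\chi$ contributes no residue after division by $\chi$. Hence the right side of~\eqref{eq:res} satisfies~\eqref{eq:rec}, and~\eqref{eq:res} follows by induction. At a simple root the residue is $F_{n,m}(\lambda_i)/\chi'(\lambda_i)$, where $\chi'(\lambda_i)=C\,(H_{\lambda_i+b-1}-H_{\lambda_i-1})$. Written with binomial coefficients, this gives~\eqref{eq:simple}.

The positive number $1+\kappa$ is a simple root of $\chi$, and $F_{n,m}(1+\kappa)=C/(m+\kappa)$. Its residue is therefore the right side of~\eqref{eq:lim}, for every $n$. If $\Re\lambda\ge1+\kappa$ and $\lambda\ne1+\kappa$, then $|\lambda+j|>1+\kappa+j$ for all $j\ge0$, so $\chi(\lambda)\ne0$. Thus all other roots lie in the half-plane $\Re\lambda<1+\kappa$. Uniformly on compact subsets of this half-plane,
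\[
\Bigl|\frac{\lambda+j}{1+\kappa+j}\Bigr|=1-\frac{1+\kappa-\Re\lambda}{j}+O(j^{-2})\qquad(j\to\infty),
\]
so $g_n\to0$ uniformly on such sets. The other residues are integrals over fixed small circles in the half-plane, and hence tend to zero.
\end{proof}

\begin{remark}
The roots of $\chi$ are asserted to be simple in the arXiv version of~\cite{KP}, but there are exceptions. For $b=3$ and $\alpha=(\sqrt3-1)/4$ we have $\kappa=2/\sqrt3-2$ and
\[
\chi(\lambda)=\bigl(\lambda+1-2/\sqrt3\bigr)\bigl(\lambda+1+1/\sqrt3\bigr)^2.
\]
Here~\eqref{eq:simple} has a vanishing denominator, while~\eqref{eq:res} and~\eqref{eq:lim} remain valid.
\end{remark}

\section{Conclusion}
For all three families, the equivalence of the two random models and the enumeration are both contained in the identity~\eqref{eq:key}, which comes from sorting a product by buckets. The invariance under relabelling expressed by this identity then determines the law of the initial bucket size.

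\end{document}
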